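\documentclass[11pt]{amsart}
\usepackage{amssymb,bm,cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\f}{\bm f}

\title[Sampled noise in a single experiment]{Sampled noise in a single experiment: sharp scales and Gaussian statistics of the reconstruction}
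\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stefanov and Tindel showed that white noise with four moments, sampled with a step proportional to $h$, has an explicit semiclassical defect measure, as a mean square limit. We find a necessary and sufficient condition for this limit to hold almost surely and uniformly over all windows above a given shrinking radius. In dimension $n$, windows of fixed size require exactly $2+2/n$ moments, and for sub-Gaussian noise the threshold radius is $h(\log(1/h))^{1/n}$. Under the same condition, we determine all local statistics of a single reconstruction by a Fourier integral operator. If the canonical relation spreads the data in a suitable sense, they are those of a Gaussian field with the defect measure as its spectrum, whatever the law of the noise. The Radon transform in the plane serves as an example.
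\end{abstract}
\maketitle

\section{Introduction}
This paper is about what can be seen in one reconstruction from noisy samples in a linear inverse problem
\[
Au=f,
\]
with $A$ an elliptic Fourier Integral Operator (FIO). The data are measured in a bounded domain $\Omega\subset\R^n$ at the points $shk$, where $s>0$ is fixed, $h>0$ is small, and $k$ runs over $K(h)=\{k\in\Z^n;\ shk\in\Omega\}$. Each measurement carries a random error $\f_{k,h}$. One interpolates the samples with a kernel $\chi$ and applies a parametrix $T$ of $A$, of order $m$. By linearity, the noise in the data and the normalized noise in the reconstruction are
\begin{equation}\label{fh}
f_h=\sum_{k\in K(h)}\f_{k,h}\,\chi_k,\quad \chi_k(x)=\chi\Big(\frac{x-shk}{sh}\Big),\qquad\text{and}\qquad u_h=h^mTf_h .
\end{equation}

\begin{example}
If $A=\Ra$ is the Radon transform in the plane, one can take for $T$ the filtered backprojection $(4\pi)^{-1}\Ra'|D_p|$, and $m=1/2$. To measure the noise in an image, one picks a small disk and computes there the variance, the power spectrum or the histogram. We ask which limits those quantities have, and how small the disk can be if the answer is to be correct wherever the disk is placed.
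\end{example}

Stefanov and Tindel \cite{ST}, building on \cite{St}, proposed to describe such noise by its semiclassical defect measure. Their main result, \cite[Theorem~4.1]{ST}, concerns independent identically distributed (i.i.d.) centered noise with variance $\sigma^2$ and a bounded fourth moment. It states that if $\hat\chi\in C_0^\infty$ or $\chi=\delta$, then for each fixed $p\in C_0^\infty(T^*\Omega)$,
\begin{equation}\label{STlim}
\big(p^{\rm w}(x,hD)f_h,f_h\big)\longrightarrow \frac{s^n\sigma^2}{(2\pi)^n}\iint p(x,\xi)|\hat\chi(s\xi)|^2\dd x\dd\xi
\end{equation}
in mean square. Egorov's theorem then gives the measure of $u_h$ away from the zero section. We strengthen this in three ways.

First, we determine exactly when \eqref{STlim} holds almost surely, and on which scales. Let $h=1/N$, with one experiment for each integer $N$. We localize $p$ to a ball of radius at least $r_N$, which contains at least a constant times $d_N=(Nr_N)^n$ samples. Assume that $d_N/\log N$ is nondecreasing. We prove in Theorem~\ref{thm_main} that \eqref{STlim} holds almost surely, for all $p$ and uniformly over all such balls, provided that
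\begin{equation}\label{Wintro}
\frac{d_N}{\log N}\to\infty,\qquad \sum_N N^n\,\PP\big(\f_{k,h}^2>\eps d_N\big)<\infty\quad\text{for all $\eps>0$}.
\end{equation}
For independent experiments with a common law, it fails almost surely otherwise. Thus $2+2/n$ moments are necessary and sufficient for balls of fixed size. In the plane, the four moments assumed in \cite{ST} are exactly what is needed for radius $h^{1/4}$. For sub-Gaussian noise, the condition is $r_N\gg h(\log(1/h))^{1/n}$. For convergence in the mean, a finite variance is enough. The kernel $\chi$ can be any finite measure, which covers the Lanczos and the spline kernels used in practice.

Second, we go beyond quadratic quantities. In Theorem~\ref{thm_erg} we consider any continuous functional, of at most quadratic growth, of the magnified patch $z\mapsto u_h(x+hz)$. Under \eqref{Wintro}, its average in $x$ over any of the balls above, computed from one experiment, is almost surely asymptotic to its expected value. In the language of \cite{ST}, all spatial statistics agree with the temporal ones.

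Third, we identify those statistics. If $T$ spreads the data and does not resonate with the grid, see Definition~\ref{def_reg}, then they are those of a stationary Gaussian field whose spectral density is given by the defect measure (Theorem~\ref{thm_gauss}). In that case the measure found in \cite{ST} determines all local statistics of the reconstructed noise, even if the noise in the data takes only the values $\pm1$. No cutoff near the zero section is needed. For the Radon transform, both conditions hold at every point of the field of view other than the origin.

The closest work after \cite{ST} is that of Abhishek, Katsevich and Webber \cite{AKW} and Katsevich \cite{K1,K2}. For classical and generalized Radon transforms, under assumptions on three or four moments, they prove that the patch at one fixed generic point converges in law to a Gaussian field. The local Gaussian limit over repeated experiments is therefore due to them, and their operators include some that we do not treat. What we add is that the same law is seen almost surely within one image, in all small balls at once. Expected Wigner measures of noise were computed in \cite{CdV}, and Wigner measures of sampled functions in \cite{Ma}, from which we take the mutual singularity condition in Definition~\ref{def_reg}.

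Several results in probability are of the same nature as ours. For scalar sums and moving averages, conditions like \eqref{Wintro} go back to \cite{BK,ER,HR,La}. For random holomorphic sections, Bayraktar and Bojnik \cite{BB} recently showed that almost sure equidistribution of mass needs more than two moments when the rows of coefficients are independent; our case $r_N=1$ is an analog of that. For Gaussian or uniform random waves, mass in small balls is studied in \cite{HT,dCI}, and the volume of excursion sets on logarithmic scales in \cite{MW}. Almost sure Gaussian limits under spatial averaging originate with Salem and Zygmund \cite{SZ}, see also \cite{BeBr,AP,Ga}.

The paper is organized as follows. Section~\ref{sec_pre} contains the microlocal facts we need. In section~\ref{sec_conc} we prove a uniform strong law for convex functions of discrete noise. The main theorem is in section~\ref{sec_main}. Section~\ref{sec_FIO} deals with the reconstruction, and section~\ref{sec_R} with the Radon transform.

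\section{Preliminaries on semiclassical analysis}\label{sec_pre}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the product in $L^2(\R^n)$, and $|a|$ for the Euclidean norm of a vector of any length. Also, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\hat f(\xi)=\int e^{-\ii x\cdot\xi}f(x)\dd x$.

\subsection{Symbols and windows}
Let $C_b^\infty$ be the space of functions on $\R^{2n}$ bounded with all derivatives. For $q\in C_b^\infty$, the standard quantization $q(x,hD)$ is bounded in $L^2$ uniformly in $h$. Products and adjoints have symbols $q_1q_2$ and $\bar q$, modulo $O(h)$ in $C_b^\infty$, see \cite[Ch.~4]{Zw}. For $p\in C_0^\infty(\R^{2n})$, set $\check p(x,z)=(2\pi)^{-n}\int e^{\ii z\cdot\xi}p(x,\xi)\dd\xi$. The Weyl quantization $p^{\rm w}=p^{\rm w}(x,hD)$ has the kernel $h^{-n}\check p((x+y)/2,(x-y)/h)$, so that
\begin{equation}\label{weyl}
(p^{\rm w}u,u)=\iint\check p(x,z)\,u(x-hz/2)\,\overline{u(x+hz/2)}\dd x\dd z .
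\end{equation}
By linearity, it is enough to consider real $p$, and then \eqref{weyl} is real. For all $p$ supported in a given compact set we have
\begin{equation}\label{major}
|\check p(x,z)|\le\|p\|_{C^{n+1}}\,\psi(x)\langle z\rangle^{-n-1}
\end{equation}
with a fixed $0\le\psi\in C_0^\infty(\R^n)$. To test in a window with center $c$ and radius $r$, we use
\[
p_{c,r}(x,\xi)=r^{-n}p\big((x-c)/r,\xi\big).
\]

\subsection{Egorov's theorem near the diagonal}\label{sec_T}
Let $T$ be a classical FIO of order $m\ge0$ on $\R^n$ with a real, compactly supported Schwartz kernel. As in \cite{ST}, we assume that its canonical relation is the graph of a homogeneous symplectic local diffeomorphism
\[
\kappa:\Gamma\to T^*\R^n\setminus0,\qquad (y,\eta)\mapsto(x,\xi),
\]
where $\Gamma\subset T^*\R^n\setminus0$ is open and conic. The map $\kappa$ need not be injective, and $T$ need not be elliptic. Let $b$ be the squared modulus of the principal symbol of $T$, viewed as a function on $\Gamma$. It is homogeneous of degree $2m$, and its support is a cone with a compact section. On that support $|\xi|\asymp|\eta|$, and the fibers of $\kappa$ have a bounded number of points. Set $\kappa_*q(x,\xi)=\sum_{\kappa(\rho)=(x,\xi)}q(\rho)$.

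We use two facts from the classical calculus \cite[\S\S25.2--25.3]{Ho}, applied after a microlocal partition of unity on whose pieces $\kappa$ is injective. First, $T:H^{t+m}\to H^t$ is bounded for all $t$. Second, if $q$ is in the symbol class $S^j=S^j_{1,0}$, then $Tq(y,D)T^*$ is a pseudo-differential operator of order $j+2m$, with symbol $\kappa_*(bq)$ for $|\xi|\ge1$, modulo $S^{j+2m-1}$.

For each $x$, define a measure $\nu_x$ on the phase space of the data by
\begin{equation}\label{nu}
\int q\dd\nu_x=(2\pi)^{-n}\int\kappa_*(bq)(x,\xi)\dd\xi .
\end{equation}
It is carried by $\Lambda_x=\kappa^{-1}(T_x^*\R^n\setminus0)$, and it describes which part of the data is used to compute the image at $x$. Note that $\nu_x\{|\eta|\le R\}\le CR^{n+2m}$. In integrals against $\nu_x$, we regard $\xi$ as a function of $(y,\eta)$.

\begin{lemma}\label{lem_Eg}
Let $p_h$ be bounded in $C_b^\infty$ and supported in $1/C\le|\eta|\le C$, and let $p_h\to p$ uniformly. Let $\mathcal K_h$ be the kernel of $Tp_h(y,hD)T^*$. If $x_h\to x$, then for all $z,z'\in\R^n$,
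\[
h^{n+2m}\mathcal K_h(x_h+hz,x_h+hz')\longrightarrow\int p\,e^{\ii(z-z')\cdot\xi}\dd\nu_x .
\]
\end{lemma}

\begin{proof}
Take $j=1/2-n-2m$. For $q\in S^j$, write $Tq(y,D)T^*=\tilde q(x,D)+R_q$, where $\tilde q$ is $\kappa_*(bq)$ times a fixed cutoff vanishing near $\xi=0$ and equal to $1$ for $|\xi|\ge1$. Then $R_q$ has order $-n-1/2$, so its kernel is continuous. The linear map from $q$ to that kernel is continuous from $S^j$ to $\mathcal D'$. By the closed graph theorem, it is continuous from $S^j$ to $C(\R^{2n})$.

The symbols $h^{-j}p_h(y,h\eta)$ are bounded in $S^j$. The remainder therefore contributes $O(h^{n+2m+j})=O(h^{1/2})$. By homogeneity, for small $h$ the main term contributes
\[
(2\pi)^{-n}\int e^{\ii(z-z')\cdot\xi}\,\kappa_*(bp_h)(x_h+hz,\xi)\dd\xi .
\]
The functions $\kappa_*(bp_h)$ are continuous, are supported in a fixed compact set, and converge uniformly to $\kappa_*(bp)$. This gives the stated limit.
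\end{proof}

\section{Concentration for discrete noise}\label{sec_conc}
\subsection{The noise and the scales}
We allow the law of the noise to change from one detector to another.

\begin{hypothesis}\label{hyp}
For each $h$, the variables $\f_{k,h}$, $k\in K(h)$, are real, independent and centered, with $\E\f_{k,h}^2=\sigma^2(shk)$ for some $\sigma\in C(\bar\Omega)$. There is a random variable $X\ge0$ with $\E X^2<\infty$ such that $\PP(|\f_{k,h}|>t)\le\PP(X>t)$ for all $k$, $h$, $t$.
\end{hypothesis}

All variables live on one probability space, but nothing is assumed about their joint law for different $h$. We often drop $h$ and write $\f=(\f_k)\in\R^{K(h)}$. In all almost sure statements, $h=1/N$ with $N$ an integer.

\begin{definition}
A \emph{scale} is a sequence $r_N\in(0,1]$ such that, with $d_N=(Nr_N)^n$, the ratio $d_N/\log N$ is nondecreasing for large $N$. We call it \emph{ergodic} if
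\begin{gather}
d_N/\log N\to\infty,\label{W1}\\
\sum_N N^n\,\PP(X^2>\eps d_N)<\infty\quad\text{for every $\eps>0$}.\label{W2}
\end{gather}
\end{definition}

For every scale, $d_N\le N^n$, and $d_N$ eventually increases to infinity.

\subsection{Convex functions of the noise}
The next definition describes quantities that behave like averages of $d$ samples, although they may depend on all of them.

\begin{definition}
A \emph{$d$-gauge} is a seminorm on $\R^{K(h)}$ of the form $\|a\|_*^2=d^{-1}Sa\cdot a$, where $S$ is symmetric, $0\le S\le\Id$ and $\tr S\le d$. A \emph{$d$-admissible function} is a convex $F$ with $|F(a)-F(a')|\le\|a-a'\|_*$ for some $d$-gauge. A \emph{$d$-admissible form} is a real quadratic form $Q$ with $|Q(a)|\le\|a\|_*^2$ for some $d$-gauge.
\end{definition}

A $d$-gauge is also a $d'$-gauge for $d'\le d$. In the applications, these conditions hold up to a fixed constant factor, which we ignore.

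\begin{proposition}\label{pr_conc}
Assume Hypothesis~\ref{hyp}.

(a) As $d\to\infty$, we have $\E|F(\f)-\E F(\f)|\to0$, uniformly in $h$ and over all $d$-admissible functions and forms $F$.

(b) Let $r_N$ be an ergodic scale. Let $F_{N,\theta}$, $\theta\in\Theta_N$, be $d_N$-admissible functions or forms on $\R^{K(1/N)}$, where the sets $\Theta_N$ lie in a fixed bounded subset of $\R^{n+1}$. Assume that for large $N$,
\begin{equation}\label{holder}
|F_{N,\theta}(a)-F_{N,\theta'}(a)|\le N^C|\theta-\theta'|^{1/2}(1+|a|^2).
\end{equation}
Then $\sup_{\theta\in\Theta_N}|F_{N,\theta}(\f)-\E F_{N,\theta}(\f)|\to0$ almost surely.
\end{proposition}

\begin{proof}
We use Talagrand's inequality \cite{Ta}, see also \cite[\S4.2]{Le}. It states that if the $Y_k$ are independent, each with values in an interval of length $2M$, and $F$ is convex with Euclidean Lipschitz constant $\ell$, then
\begin{equation}\label{tal}
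\PP(|F(Y)-\E F(Y)|>t)\le C_0\exp\big(-t^2/(C_0M^2\ell^2)\big),
\end{equation}
with an absolute constant $C_0$. For $d$-admissible functions, $\ell=d^{-1/2}$.

\smallskip\noindent
\textit{Step 1: Truncation and proof of (a).}
Let $[t]_M=\max(-M,\min(t,M))$, applied to vectors componentwise. Set $\f^M=[\f]_M-\E[\f]_M$ and $\tau(M)^2=\E(X-M)_+^2$. The components of $\f-\f^M$ are independent and centered, with variance at most $\tau(M)^2$. Hence, for every gauge,
\begin{equation}\label{trunc}
\E\|\f-\f^M\|_*^2\le\tau(M)^2 .
\end{equation}
By \eqref{tal} and \eqref{trunc}, an admissible function satisfies $(\Var F(\f))^{1/2}\le\tau(M)+CMd^{-1/2}$. With $M=d^{1/4}$, this tends to zero.

An admissible form can be written as $Q=2F_1^2-F_2^2$, where $F_1^2=(Q+\|\cdot\|_*^2)/2$ and $F_2=\|\cdot\|_*$. Both $F_i$ are seminorms bounded by $\|\cdot\|_*$. They are therefore admissible functions, and $\E F_i(\f)^2\le\E X^2$. Moreover,
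\begin{equation}\label{squares}
|F_i^2-\E F_i^2|\le|F_i-\E F_i|^2+2|F_i-\E F_i|\,\E F_i+\Var F_i .
\end{equation}
This proves (a).

\smallskip\noindent
\textit{Step 2: Reduction to finite families.}
By \eqref{W2} and the Borel--Cantelli lemma, for each $\eps>0$, almost surely,
\begin{equation}\label{max}
\max_k\f_k^2\le\eps d_N\quad\text{for large $N$}.
\end{equation}
In particular, $|\f|^2\le CN^{2n}$ eventually. Also, $\E|\f|^2\le CN^n$. By \eqref{holder}, we may replace $\Theta_N$ by a net with at most $N^{C_1}$ points. By \eqref{squares}, it is then enough to treat $O(N^{C_1})$ admissible functions for each $N$.

\smallskip\noindent
\textit{Step 3: The tail condition as an exponential moment.}
Fix $\eps\in(0,1]$, and let $N_0\ge2$ be such that $\lambda_N:=\log N/(\eps d_N)$ is nonincreasing for $N\ge N_0$. Set
\[
J=\min\{j\ge N_0;\ X^2\le\eps d_j\}.
\]
For $j\ge N_0$ we have $\PP(J>j)=\PP(X^2>\eps d_j)$, so \eqref{W2} gives $\E J^{n+1}<\infty$. Let $N\ge N_0$, $V=\min(X^2,\eps d_N)$ and $j=\min(J,N)$. Then $V\le\eps d_j\le j^n$ and $\lambda_NV\le\lambda_j\eps d_j=\log j$. Therefore,
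\begin{equation}\label{J}
Ve^{\lambda_NV}\le J^{n+1}.
\end{equation}
Let $L=(\eps d_N)^{1/2}$, let $N$ be so large that $L\ge M$, and set $g=[\f]_L-[\f]_M$. Then $g_k^2\le\mathbf 1_{|\f_k|>M}\min(\f_k^2,L^2)$, which is a nondecreasing function of $|\f_k|$. By Hypothesis~\ref{hyp}, \eqref{J} and $e^t\le1+te^t$,
\begin{equation}\label{expm}
\E e^{\lambda_Ng_k^2}\le1+\lambda_N\delta(M),\qquad\delta(M):=\E\big(J^{n+1}\mathbf 1_{X>M}\big).
\end{equation}
Here $\delta(M)\to0$ as $M\to\infty$, and $\lambda_N\to0$ by \eqref{W1}.

\smallskip\noindent
\textit{Step 4: Conclusion.}
Given $t>0$, choose $\eps\le1$ with $t^2/(256\eps)\ge C_1+2$. Then choose $M$ with $\tau(M)\le t$ and $\delta(M)\le t^2/16$. Let $F$ be one of our functions, and let $S$ define its gauge.

Let $Y_k=\pm g_k$ with independent random signs. Comparing $g$ with an independent copy gives the usual symmetrization inequality $\E\Psi(g-\E g)\le\E\Psi(2Y)$ for convex $\Psi$. By \eqref{expm} and Lemma~\ref{lem_quad} below, for large $N$,
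\[
\E\exp\Big(\frac{\lambda_Nd_N}{128}\|g-\E g\|_*^2\Big)\le\E\exp\Big(\frac{\lambda_N}{32}SY\cdot Y\Big)\le\exp\Big(\frac{\lambda_Nd_N\delta(M)}{16}\Big).
\]
Since $\lambda_Nd_N=\eps^{-1}\log N$, Markov's inequality yields
\[
\PP(\|g-\E g\|_*>t)\le N^{-t^2/(256\eps)}\le N^{-C_1-2}.
\]
By \eqref{tal} and \eqref{W1}, also $\PP(|F(\f^M)-\E F(\f^M)|>t)\le N^{-C_1-2}$ for large $N$. Thus, almost surely, for large $N$ neither event occurs for any of our functions.

When \eqref{max} holds, $\f=\f^M+(g-\E g)+e$ with $e=\E[\f]_L$. As $\f_k$ is centered, the Cauchy--Schwarz inequality gives $e_k^2\le\E X^2\,\PP(X>L)$. Hence $|e|\to0$ by \eqref{W2}. Using \eqref{trunc} as well, we get
\[
|F(\f)-\E F(\f)|\le\|g-\E g\|_*+\|e\|_*+|F(\f^M)-\E F(\f^M)|+\tau(M)\le3t+o(1),
\]
uniformly in $F$. It remains to let $t\to0$ along a sequence.
\end{proof}

We now prove the estimate used in Step~4. It is a variant of the Hanson--Wright inequality, and the decoupling in its proof is that of \cite{RV}. The point is that the bound is proportional to $\beta$ in the exponent.

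\begin{lemma}\label{lem_quad}
Let $Y_k$ be finitely many independent, symmetric, bounded variables with $\E e^{\lambda Y_k^2}\le1+\beta\le2$, where $\lambda>0$. If $0\le S\le\Id$, then
\[
\mathcal Z:=\E\exp(\lambda\,SY\cdot Y/32)\le\exp(\beta\tr S/16).
\]
\end{lemma}

\begin{proof}
The assumption implies $\E Y_k^{2j}\le j!\lambda^{-j}$. Since $(2j)!\ge2^j(j!)^2$, we get $\E e^{tY_k}\le e^{t^2/(2\lambda)}$. Write $SY\cdot Y=W_1+W_2$, where $W_1$ is the sum of the diagonal terms. If $I$ is a uniformly random set of indices, then $W_2=4\E_I\sum_{k\in I,\,l\notin I}S_{kl}Y_kY_l$.

Let $Y'$ be an independent copy of $Y$. For fixed $I$, the last sum has the same law as the conditional expectation of $SY\cdot Y'$ given $Y_k$, $k\in I$, and $Y'_l$, $l\notin I$. Jensen's inequality, integration in $Y'$, and $S^2\le S$ give
\[
\E e^{\lambda W_2/16}\le\E e^{\lambda SY\cdot Y'/4}\le\E e^{\lambda|SY|^2/32}\le\mathcal Z .
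\]
By the Cauchy--Schwarz inequality, $\mathcal Z^2\le\mathcal Z\,\E e^{\lambda W_1/16}$. Since $\mathcal Z<\infty$ and $0\le S_{kk}\le1$, we obtain $\mathcal Z\le\prod_k\E e^{\lambda S_{kk}Y_k^2/16}\le\prod_k(1+\beta)^{S_{kk}/16}$.
\end{proof}

\section{The defect measure of white noise in small windows}\label{sec_main}
In this section, $\chi$ is any real finite measure on $\R^n$. Then $\chi_k$ in \eqref{fh} is the measure $\phi\mapsto(sh)^n\int\phi(sh(k+t))\dd\chi(t)$. On $T^*\Omega$, set
\[
\mathrm d\mu=s^n\sigma^2(x)\,|\hat\chi(s\xi)|^2\,\frac{\mathrm dx\dd\xi}{(2\pi)^n}.
\]
For $p\in C_0^\infty(\R^{2n})$, let $\mathcal W(p)$ be the set of $(c,r)$ with $0<r\le1$ and $\supp p_{c,r}\subset T^*\Omega$. Given a scale $r_N$, define
\[
\mathcal E_h(p;c,r)=(p_{c,r}^{\rm w}f_h,f_h)-\int p_{c,r}\dd\mu,\qquad
\Delta_N(p)=\sup_{(c,r)\in\mathcal W(p),\ r\ge r_N}|\mathcal E_{1/N}(p;c,r)| .
\]
The limit \eqref{STlim} corresponds to the single window $(c,r)=(0,1)$. Our main result is the following.

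\begin{theorem}\label{thm_main}
Assume Hypothesis~\ref{hyp}, and let $r_N$ be a scale.

(a) For every $p$, we have $\E|\mathcal E_h(p;c,r)|\to0$ as $h/r\to0$, uniformly in $(c,r)\in\mathcal W(p)$.

(b) If the scale is ergodic, then almost surely
\begin{equation}\label{as}
\Delta_N(p)\to0\quad\text{for all $p\in C_0^\infty(\R^{2n})$}.
\end{equation}

(c) Conversely, let $\chi\ne0$, let the whole array $\{\f_{k,1/N}\}_{k,N}$ be i.i.d.\ with variance $\sigma^2>0$, and let $X$ have the law of $|\f_{k,1/N}|$. If the scale is not ergodic, then there is $p$ such that $\limsup\Delta_N(p)>0$ almost surely.
\end{theorem}

\begin{proof}
Set $d=(r/h)^n$. We have $(p^{\rm w}_{c,r}f_h,f_h)=Q(\f)$, where $Q(a)=\sum_{k,l\in K(h)}p_{kl}a_ka_l$ and
\begin{equation}\label{pkl}
p_{kl}=\frac{s^{2n}}d\iint\check p\Big(\frac{sh(k+l+t+t')/2-c}{r},\,s(k-l+t-t')\Big)\dd\chi(t)\dd\chi(t').
\end{equation}
The properties of $p_{kl}$ that we need are collected in Lemma~\ref{lem_pkl} below.

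\smallskip\noindent
\textit{Step 1: Proof of (a) and (b).}
Fix an integer $R$, and consider $|c|\le R$ and $p$ supported in the ball of radius $R$. By Lemma~\ref{lem_pkl}(i),
\begin{equation}\label{dom}
|Q(a)|\le\|p\|_{C^{n+1}}Q_0(a),\qquad Q_0(a):=\sum\beta_ka_k^2,
\end{equation}
and $Q_0^{1/2}$ is a $d$-gauge. Hence $Q$ and $Q_0$ are $d$-admissible forms. Part (a) follows from Proposition~\ref{pr_conc}(a) and Lemma~\ref{lem_pkl}(ii).

For $r_N\le r\le1$, both forms are $d_N$-admissible and satisfy \eqref{holder} with $\theta=(c,r)$. Apply Proposition~\ref{pr_conc}(b) to $Q_0$, and to $Q$ for a countable $C^{n+1}$-dense set of symbols $p$. Almost surely, $\sup_{c,r}|Q(\f)-\E Q(\f)|\to0$ for those $p$, and $\sup_{c,r}(Q_0(\f)+\E Q_0(\f))$ stays bounded. By \eqref{dom}, the convergence extends to all $p$ supported in that ball. Intersecting over $R$ and using Lemma~\ref{lem_pkl}(ii), we get (b).

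\smallskip\noindent
\textit{Step 2: Preparation for (c).}
Since $\hat\chi$ is continuous and not identically zero, we can choose $0\le p^0\in C_0^\infty$, vanishing for $|x|\ge1$ and for $s\xi\in2\pi\Z^n$, with
\[
2c_0:=\frac{s^{2n}}{(2\pi)^n}\int p^0(0,\xi)|\hat\chi(s\xi)|^2\dd\xi>0 .
\]
Let $B(x_0,3\rho_0)\subset\Omega$ with $\rho_0\le1$. We take $p=p^0_{0,\rho}$, with $\rho\le\rho_0$ to be chosen. Then $p_{c,r_N}=p^0_{c,r}$ with $r=\rho r_N$, and $d=\rho^nd_N\to\infty$.

We use the centers $c=shj\in B(x_0,\rho_0)$, $j\in\Z^n$. There are at least $N^n/C$ of them for large $N$. Let $Q_j=((p^0_{c,r})^{\rm w}f_h,f_h)$, and let $p_{kl}$ now refer to $p^0_{c,r}$. The number $\mu_0=\int p^0_{c,r}\dd\mu>0$ does not depend on $c$ or $r$. By the second Borel--Cantelli lemma, it is enough to find $t>0$ with
\begin{equation}\label{div}
\sum_N\PP\big(\max_j|Q_j-\mu_0|\ge t\big)=\infty .
\end{equation}

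We use the following fact. Let $A_1,\dots,A_q$ be independent events, each of probability $P$, and let $A_j'\subset A_j$ satisfy $\PP(A'_j)\ge3P/4$. Then
\begin{equation}\label{bonf}
\PP\Big(\bigcup A_j'\Big)\ge\tfrac18\min(1,qP).
\end{equation}
Indeed, keep $q'=\min(q,\lfloor1/P\rfloor)$ of the events. Bonferroni's inequality gives the lower bound $\frac34q'P-\frac12(q'P)^2\ge\frac14q'P$.

\smallskip\noindent
\textit{Step 3: One large sample.}
Suppose that \eqref{W2} fails, and take $\rho=\rho_0$. Then $\sum N^n\PP(X^2>\eps d)=\infty$ for some $\eps>0$. Let $A_j=\{\f_j^2>\eps d\}$, and write
\[
Q_j=p_{jj}\f_j^2+\f_jL_j+Q_j',
\]
where $L_j$ and $Q_j'$ do not involve $\f_j$. By \eqref{pkl} and dominated convergence, $d\,p_{jj}\to2c_0$. By Lemma~\ref{lem_pkl}(i), $\E|L_j|+\E|Q_j-Q_j'|\le C/d$. Together with (a), this shows that for large $N$ and all $j$, the event
\[
d^{1/2}|L_j|\le c_0\eps^{1/2}/2,\qquad|Q_j'-\mu_0|\le c_0\eps/4
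\]
has probability at least $3/4$. It is independent of $A_j$. Let $A_j'$ be its intersection with $A_j$. On $A_j'$ we have $v:=d^{-1/2}|\f_j|>\eps^{1/2}$, so
\[
Q_j-\mu_0\ge c_0v^2-c_0\eps^{1/2}v/2-c_0\eps/4\ge c_0\eps/4 .
\]
Now \eqref{bonf} implies \eqref{div}.

\smallskip\noindent
\textit{Step 4: A block of almost constant samples.}
Suppose that \eqref{W1} fails. By monotonicity, $d_N\le C\log N$. Let $\alpha$ be a point in the support of the law of the noise, let $0<\delta\le1$, and set
\[
I_j=\{k;\ sh|k-j|\le2r\}\subset K(h),\qquad A_j=\{|\f_k-\alpha|\le\delta\ \text{for all }k\in I_j\}.
\]
By Lemma~\ref{lem_pkl}(i) and (iii),
\[
\E\big(|Q_j|\bigm|A_j\big)\le\alpha^2\Big|\sum_{I_j^2}p_{kl}\Big|+(2|\alpha|+1)\delta\sum_{I_j^2}|p_{kl}|+C\sum_{(k,l)\notin I_j^2}|p_{kl}|\le C_2\delta+o(1),
\]
with $C_2$ independent of $\rho$ and $\delta$. Fix $\delta$ so that $C_2\delta<\mu_0/8$. For large $N$, the event $A_j'=A_j\cap\{|Q_j|\le\mu_0/2\}$ then has probability at least $\frac34\PP(A_j)$.

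We have $\PP(|\f_k-\alpha|\le\delta)>0$. The sets $I_j$ all have the same cardinality, which is at most $C\rho^n\log N$ for large $N$. We can therefore fix $\rho$ so small that $\PP(A_j)\ge N^{-1/2}$. There are at least $N^n/(C\log N)$ centers with pairwise disjoint $I_j$. By \eqref{bonf}, the terms of \eqref{div} with $t=\mu_0/2$ are eventually at least $1/8$.
\end{proof}

It remains to establish the properties of the coefficients \eqref{pkl}, which we regard as defined for all $k,l\in\Z^n$.

\begin{lemma}\label{lem_pkl}
Let $h\le r\le1$ and $d=(r/h)^n$.

(i) For $p$ supported in a given compact set, there are $\beta_k=\beta_k(h,c,r)$, independent of $p$, such that
\[
\sum_l(|p_{kl}|+|p_{lk}|)\le\|p\|_{C^{n+1}}\beta_k,\qquad0\le\beta_k\le C/d,\qquad\sum_k\beta_k\le C .
\]
Both $p_{kl}$ and $\beta_k$ are Lipschitz in $(c,r)$, with constants $O(1/h)$.

(ii) As $d\to\infty$, we have $\sum_{k\in K(h)}\sigma^2(shk)p_{kk}-\int p_{c,r}\dd\mu\to0$, uniformly on $\mathcal W(p)$.

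(iii) Let $p$ vanish for $|x|\ge1$ and for $s\xi\in2\pi\Z^n$, and let $I=\{k;\ |shk-c|\le2r\}$. As $d\to\infty$, both $\sum_{(k,l)\notin I^2}|p_{kl}|$ and $\sum_{I^2}p_{kl}$ tend to zero, uniformly in $c$.
\end{lemma}

\begin{proof}
Replace $\check p$ in \eqref{pkl} by $\psi(x)\langle z\rangle^{-n-1}$, see \eqref{major}, and $\chi$ by $|\chi|$. This gives a symmetric matrix, and we let $\beta_k$ be twice the sum of its $k$-th row. The sum $\sum_j\langle s(j+t-t')\rangle^{-n-1}$ is bounded uniformly in $t$, $t'$. For fixed $j=k-l$, $t$ and $t'$, the factor $\psi$ is nonzero for at most $Cd$ values of $l$. This proves the three bounds in (i). The Lipschitz bounds follow by differentiation under the integral.

These estimates are uniform in $(t,t')$. By dominated convergence, we can therefore keep $(t,t')$ fixed in the rest of the proof.

In (ii), deleting $t+t'$ from the first argument of $\check p$ changes the sum by $O(|t+t'|h/r)$. After that, all nonzero terms have $shk\in\Omega$, and we have a Riemann sum, with mesh $sh/r$, for
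\[
s^n\int\sigma^2(c+rx)\,\check p(x,s(t-t'))\dd x .
\]
The integrands are equicontinuous, so the convergence is uniform. To finish, note that $\iint\check p(x,s(t-t'))\dd\chi(t)\dd\chi(t')=(2\pi)^{-n}\int p(x,\xi)|\hat\chi(s\xi)|^2\dd\xi$.

In (iii), a nonzero term with $(k,l)\notin I^2$ has $|k-l|\ge2r/(sh)-|t+t'|$, which gives the first claim. For the second one, we may thus sum over all $(k,l)$. For each $j=k-l$ we get a Riemann sum, and the total tends to $s^n\sum_j\int\check p(x,s(j+t-t'))\dd x$. By the Poisson summation formula, this equals
\[
\sum_{\ell\in\Z^n}e^{2\pi\ii\ell\cdot(t-t')}\int p(x,2\pi\ell/s)\dd x=0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor_mom}
Let the noise and $\chi$ be as in Theorem~\ref{thm_main}(c).

(a) The sequence $f_{1/N}$ almost surely has the defect measure $\mu$ on $T^*\Omega$ if and only if $\E X^{2+2/n}<\infty$.

(b) For $r_N=N^{-\alpha}$, $0\le\alpha<1$, \eqref{as} holds almost surely if and only if $\E X^q<\infty$, where $q=(2+2/n)/(1-\alpha)$.

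(c) If $\E e^{\lambda X^2}<\infty$ for some $\lambda>0$, then \eqref{as} holds almost surely for a scale $r_N$ if and only if $Nr_N/(\log N)^{1/n}\to\infty$.
\end{corollary}

\begin{proof}
In (b), $d_N=N^{n(1-\alpha)}$, so \eqref{W1} holds, and \eqref{W2} says that $X^{2/(n(1-\alpha))}$ has $n+1$ moments. In (c), \eqref{W1} implies \eqref{W2}. The sufficiency in (a) follows from (b) with $\alpha=0$. For the necessity, suppose that \eqref{STlim} holds for all $p$ at some outcome. By the Banach--Steinhaus theorem, it then holds uniformly over the compact family $p^0_{c,\rho_0}$, $|c-x_0|\le\rho_0$. If $\E X^{2+2/n}=\infty$, Step~3 above shows that such outcomes have probability zero.
\end{proof}

\begin{remark}\

(a) If the fourth moments are bounded, the computation in \cite{ST} gives $\Var Q(\f)\le C\sum|p_{kl}|^2$, which is $O(1/d)$ by Lemma~\ref{lem_pkl}(i). Then the limit in Theorem~\ref{thm_main}(a) holds in mean square, and we recover both parts of \cite[Theorem~4.1]{ST}.

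(b) Since the convergence in \eqref{as} is uniform, the window may be chosen after looking at the data.

(c) Replacing $\chi$ by $\sum_j\alpha_j\chi(\cdot-j)$, with $\sum|\alpha_j|<\infty$, covers noise correlated by a linear cross-talk between the detectors, of possibly infinite range.
\end{remark}

\section{Local statistics under an FIO}\label{sec_FIO}
\subsection{Bounds for the reconstruction}
Let $T$ be as in section~\ref{sec_T}. From now on, $\chi\in L^1$ is real and satisfies
\begin{equation}\label{chi}
|\hat\chi(\eta)|\le C\langle\eta\rangle^{-m-2n-3}.
\end{equation}
We have not optimized this exponent. Set $n_1=\lfloor n/2\rfloor+1$ and $\|\chi\|_\bullet=\sup\langle\eta\rangle^{m+2n+2}|\hat\chi(\eta)|$. Let $w_k=h^mT\chi_k$ and $u[a]=\sum a_kw_k$, so that $u_h=u[\f]$. The functions $w_k$ are real.

\begin{lemma}\label{lem_w}
For $h\le1$, all finitely supported $a$, and all $x$,
\begin{align}
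\|(hD)^\alpha u[a]\|&\le C\|\chi\|_\bullet\,h^{n/2}|a|,&&|\alpha|\le2n_1,\label{w1}\\
\sum_{k\in\Z^n}|(hD)^\alpha w_k(x)|^2&\le C\|\chi\|_\bullet^2,&&|\alpha|\le n_1.\label{w2}
\end{align}
If $\hat\chi$ is supported in $|\eta|\le\delta$, with $h\le\delta\le1$, then $\sum_k|w_k(x)|^2\le C\delta^n\|\chi\|_\bullet^2$.
\end{lemma}

\begin{proof}
The Fourier transform of $\sum a_k\chi_k$ at $\eta/(sh)$ is $(sh)^n\hat\chi(\eta)\sum a_ke^{-\ii k\cdot\eta}$. For $0\le t\le m+n+2$, periodization and Parseval's identity give
\[
\Big\|\sum a_k\chi_k\Big\|_{H^t}^2\le Ch^{n-2t}|a|^2\sup_\eta\sum_{\ell\in\Z^n}\langle\eta+2\pi\ell\rangle^{2t}|\hat\chi(\eta+2\pi\ell)|^2\le Ch^{n-2t}|a|^2\|\chi\|^2_\bullet .
\]
With $t=m+|\alpha|$, the boundedness of $T$ yields \eqref{w1}. Next, apply the Sobolev inequality
\[
\|v\|_{L^\infty}\le C\lambda^{-n/2}\sum_{|\alpha'|\le n_1}\|(\lambda D)^{\alpha'}v\|
\]
with $\lambda=h$ to $v=(hD)^\alpha u[a]$. Taking the supremum over $|a|=1$ gives \eqref{w2}. Under the last assumption, $\langle\eta/(sh)\rangle\le C\delta/h$ on $\supp\hat\chi$, so \eqref{w1} gains the factor $\delta^{|\alpha|}$. We then use the Sobolev inequality with $\lambda=h/\delta$.
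\end{proof}

\subsection{Spatial and temporal averages}
Fix a closed ball $Z\subset\R^n$. The \emph{patch} of the reconstruction at $x$ is
\[
U_{h,x}(z)=u_h(x+hz),\qquad z\in Z .
\]
We write $U_{h,x}[a]$ when $\f$ is replaced by $a$. Patches belong to $H=H^{n_1}(Z)$, which is compactly embedded in $C(Z)$. A \emph{local statistic} is a continuous map $\Phi:C(Z)\to\R$ with $|\Phi(U)|\le C(1+\|U\|_{L^\infty}^2)$. Examples are $U(z)U(z')$, $\max_ZU$, and $\phi(U(0))$ with $\phi$ bounded and continuous.

We will need the uniform integrability
\begin{equation}\label{UI}
\lim_{R\to\infty}\ \sup_{h\le1,\,x}\E\big(\|U_{h,x}\|_H-R\big)_+^2=0 .
\end{equation}
To prove it, split $\f=\f^M+(\f-\f^M)$ as in section~\ref{sec_conc}. By independence and \eqref{w2},
\[
\E\|U_{h,x}[\f^M]\|_H^4\le CM^4,\qquad\E\|U_{h,x}[\f-\f^M]\|_H^2\le C\tau(M)^2 .
\]
Since $(t-R)_+\le t^2/R$, the expectation in \eqref{UI} is at most $C(M^4/R^2+\tau(M)^2)$ for every $M$.

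The next theorem requires no further assumption on $\kappa$.

\begin{theorem}\label{thm_erg}
Assume Hypothesis~\ref{hyp} and \eqref{chi}, and let $r_N$ be an ergodic scale. Then almost surely, for every local statistic $\Phi$, as $h=1/N\to0$,
\[
\sup_B\Big|\frac1{|B|}\int_B\big(\Phi(U_{h,x})-\E\Phi(U_{h,x})\big)\dd x\Big|\longrightarrow0,
\]
where the supremum is over all balls $B=B(c,r)$ with $r_N\le r\le1$.
\end{theorem}

\begin{proof}
Since $u_h$ is supported in a fixed compact set, we may keep $c$ bounded.

\smallskip\noindent
\textit{Step 1: Convex statistics.}
Set $\|a\|_*^2=|B|^{-1}\int_B\|U_{h,x}[a]\|_H^2\dd x$. By \eqref{w1}, $\|a\|_*^2\le C(h/r)^n|a|^2$. By \eqref{w2}, the trace of this form is bounded. Thus $\|\cdot\|_*$ is a $d_N$-gauge.

Let $\ell(U)=\sum\lambda_iU(z_i)$ be a finite sum with rational $\lambda_i$ and rational points $z_i\in Z$. Let $t$ be rational, and let $R\ge0$ be an integer. The functions
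\begin{equation}\label{tests}
\frac1{|B|}\int_B\big(\ell(U_{h,x}[a])-t\big)_+\dd x,\qquad\Big(\frac1{|B|}\int_B\big(\|U_{h,x}[a]\|_H-R\big)_+^2\dd x\Big)^{1/2}
\end{equation}
are convex in $a$ and Lipschitz for $\|\cdot\|_*$. They satisfy \eqref{holder} with $\theta=(c,r)$. Indeed, $\|U_{h,x}[a]\|_H\le C|a|$ by \eqref{w2}, and $(c,r)\mapsto|B|^{-1}\mathbf 1_B\in L^1$ is Lipschitz with constant $O(N)$. We fix an outcome at which the conclusion of Proposition~\ref{pr_conc}(b) holds for all these countably many families.

\smallskip\noindent
\textit{Step 2: General statistics.}
Take any sequence $N_j\to\infty$ and any balls $B_j$ allowed for $N_j$. Let $\mathcal L_j$ be the law of $U_{1/N_j,x}$ when the noise is frozen and $x$ is uniform in $B_j$. Let $\mathcal L_j'$ be its law when the noise is random as well, with $B_j$ kept fixed. By \eqref{UI}, Step~1 for the second function in \eqref{tests}, and Jensen's inequality,
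\[
\lim_{R\to\infty}\limsup_{j\to\infty}\int(\|U\|_H-R)_+^2\dd(\mathcal L_j+\mathcal L'_j)=0 .
\]
Hence both sequences are tight in $C(Z)$, and $\|U\|_{L^\infty}^2$ is uniformly integrable for them. Along a subsequence, they converge weakly to some $\mathcal L$ and $\mathcal L'$, and the integrals of all local statistics converge too.

By Step~1 for the first function in \eqref{tests}, the integrals of $(\ell-t)_+$ against $\mathcal L$ and $\mathcal L'$ agree for all rational $t$. So each $\ell$ has the same law under both measures. By the Cram\'er--Wold theorem, $\mathcal L=\mathcal L'$. Thus $\int\Phi\dd\mathcal L_j-\int\Phi\dd\mathcal L_j'\to0$ along the subsequence, for every $\Phi$. Since the original sequence was arbitrary, the theorem follows.
\end{proof}

\subsection{The defect measure and the Gaussian limit}
With $\nu_x$ as in \eqref{nu}, set $\mathrm d\nu_x^\chi=s^n|\hat\chi(s\eta)|^2\dd\nu_x$. This is a finite measure.

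\begin{definition}\label{def_reg}
A point $x$ is \emph{non-resonant} if $\nu_x^\chi\{y\in\partial\Omega\}=0$, and $\nu_x^\chi$ is mutually singular with each of its translates by $\eta\mapsto\eta+2\pi\ell/s$, $0\ne\ell\in\Z^n$. It is \emph{diffuse} if $\nu_x^\chi\{y=y_0\}=0$ for every $y_0\in\R^n$.
\end{definition}

The mutual singularity is automatic if $\supp\hat\chi\subset[-\pi,\pi]^n$, which is the case for the reconstruction of oversampled data in \cite{ST}. A point is diffuse whenever $\Lambda_x$ lies in the conormal bundle of a submanifold of positive dimension, as it does for backprojections. Set
\begin{equation}\label{gamma}
\gamma(x,\xi)=\frac{s^n}{(2\pi)^n}\sum_{\kappa(y,\eta)=(x,\xi),\ y\in\Omega}b(y,\eta)\,\sigma^2(y)\,|\hat\chi(s\eta)|^2 .
\end{equation}
This is the density of $\mu$ transformed as in \cite[Theorem~4.3]{ST}. Let $G_x$ be the centered stationary Gaussian field with
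\[
\E\,G_x(z)G_x(z')=\int\cos((z-z')\cdot\xi)\,\gamma(x,\xi)\dd\xi .
\]
By \eqref{chi}, its paths are in $H\subset C(Z)$.

\begin{theorem}\label{thm_gauss}
Assume Hypothesis~\ref{hyp} and \eqref{chi}. Let $r_N$ be an ergodic scale, and let $\Sigma$ be a compact set of non-resonant points. Then the following holds almost surely, as $h=1/N\to0$.

(a) For every $p\in C_0^\infty(\R^{2n})$,
\[
(p^{\rm w}_{c,r}u_h,u_h)-\iint p_{c,r}\,\gamma\dd x\dd\xi\longrightarrow0,
\]
uniformly over all $(c,r)$ with $r_N\le r\le1$ and $\supp p_{c,r}\subset\Sigma\times\R^n$.

(b) If the points of $\Sigma$ are also diffuse, then for every local statistic $\Phi$,
\begin{equation}\label{gauss}
\frac1{|B|}\int_B\Phi(U_{h,x})\dd x-\frac1{|B|}\int_B\E\Phi(G_x)\dd x\longrightarrow0,
\end{equation}
uniformly over all balls $B\subset\Sigma$ with radius in $[r_N,1]$.
\end{theorem}

\begin{proof}
\textit{Step 1: Limits of the expected values.}
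Let $x_h\to x\in\Sigma$, along any sequence $h\to0$. For real $\lambda_i$ and $z_i\in\R^n$, set $W_k=\sum_i\lambda_iw_k(x_h+hz_i)$. By Lemma~\ref{lem_cov} below, the positive measures $\sum_kW_k^2\delta_{shk}$ converge vaguely to the projection to the $y$ space of $|\sum\lambda_ie^{\ii z_i\cdot\xi}|^2\dd\nu_x^\chi$. That projection does not charge $\partial\Omega$, so we can test against $\mathbf 1_\Omega\sigma^2$. This gives
\begin{equation}\label{var}
\Var\sum_{k\in K(h)}W_k\f_k\longrightarrow\int\Big|\sum\lambda_ie^{\ii z_i\cdot\xi}\Big|^2\gamma(x,\xi)\dd\xi .
\end{equation}
The limit in Lemma~\ref{lem_cov} is real for all real $\phi$, so the Fourier transform of $\gamma(x,\cdot)$ is real. By polarization,
\begin{equation}\label{cov}
\E\,u_h(x_h+hz)u_h(x_h+hz')\longrightarrow\int e^{\ii(z-z')\cdot\xi}\gamma(x,\xi)\dd\xi .
\end{equation}

If $x$ is diffuse, the limit measure has no atoms, and therefore $\max_{k\in K(h)}|W_k|\to0$. For every $\eps>0$,
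\[
\sum_{k\in K(h)}W_k^2\,\E\big(\f_k^2\mathbf 1_{|W_k\f_k|>\eps}\big)\le C\,\E\big(X^2\mathbf 1_{X\max|W_k|>\eps}\big)\to0 .
\]
By Lindeberg's theorem and \eqref{var}, the finite dimensional laws of $U_{h,x_h}$ converge to those of $G_x$. Tightness in $C(Z)$ and uniform integrability follow from \eqref{UI}. Hence, for every local statistic,
\begin{equation}\label{ann}
\E\Phi(U_{h,x_h})\longrightarrow\E\Phi(G_x).
\end{equation}
The sequences $h\to0$ and $x_h\to x$ were arbitrary, and $\Sigma$ is compact. It follows that the limits in \eqref{cov} and, in case (b), in \eqref{ann} are continuous on $\Sigma$, and that with $x_h=x$ the convergence is uniform there.

\smallskip\noindent
\textit{Step 2: One experiment.}
Part (b) follows from \eqref{ann} and Theorem~\ref{thm_erg}. For (a), set $Q(a)=(p_{c,r}^{\rm w}u[a],u[a])$. By \eqref{weyl} and \eqref{major}, inequality \eqref{dom} holds with
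\[
Q_0(a)=r^{-n}\iint\psi\Big(\frac{x-c}r\Big)\langle z\rangle^{-n-1}\big|u[a](x+hz/2)\big|^2\dd x\dd z .
\]
By \eqref{w1} and \eqref{w2}, $Q_0^{1/2}$ is a $d_N$-gauge, and both forms satisfy \eqref{holder}. As in Step~1 of the proof of Theorem~\ref{thm_main}, almost surely $Q(\f)-\E Q(\f)\to0$ for all $p$, uniformly in $(c,r)$. Finally,
\[
\E Q(\f)=\iint\check p_{c,r}(x,z)\,\E\big(u_h(x-hz/2)u_h(x+hz/2)\big)\dd x\dd z .
\]
The inner expectation is bounded by \eqref{w2}. By \eqref{cov}, for each $z$ it converges to $\int e^{-\ii z\cdot\xi}\gamma(x,\xi)\dd\xi$ uniformly on $\Sigma$. Dominated convergence in $z$ and Fourier inversion complete the proof.
\end{proof}

The proof above relied on the following computation of the weights with which the samples enter the image near $x$.

\begin{lemma}\label{lem_cov}
Let $x$ be non-resonant, and let $x_h\to x$. For $\phi\in C_0^\infty(\R^n)$ and $z,z'\in\R^n$,
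\begin{equation}\label{weights}
\sum_{k\in\Z^n}\phi(shk)\,w_k(x_h+hz)\,w_k(x_h+hz')\longrightarrow\int\phi(y)\,e^{\ii(z-z')\cdot\xi}\dd\nu_x^\chi .
\end{equation}
\end{lemma}

\begin{proof}
We first reduce to the case $\hat\chi\in C_0^\infty(\R^n\setminus0)$. Let $0<\delta<1$. By \eqref{chi}, there is a real $\chi'$ with $\hat\chi'\in C_0^\infty(\{\hat\chi\ne0\})$ and $\|\chi-\chi'\|_\bullet\le\delta$. Multiply $\hat\chi'$ by a smooth even cutoff with values in $[0,1]$, vanishing near $0$ and equal to $1$ for $|\eta|\ge\delta$. The point $x$ remains non-resonant for the new kernel. By Lemma~\ref{lem_w} and the bound $\nu_x\{|\eta|\le R\}\le CR^{n+2m}$, both sides of \eqref{weights} change by $O(\delta^{1/2})$ when $h\le\delta$. This justifies the reduction.

Now set $v^z=h^{n/2+m}\,\overline{\hat\chi}(shD)\,T^*\delta_{x_h+hz}$. This is a real Schwartz function. Since $\chi_k=(sh)^n\hat\chi(shD)\delta_{shk}$, we have $w_k(x_h+hz)=s^nh^{n/2}v^z(shk)$. For $q\in C_b^\infty$, Lemma~\ref{lem_Eg} applies to the symbol of $\hat\chi(shD)q(y,hD)\overline{\hat\chi}(shD)$, and gives
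\begin{equation}\label{vz}
s^n\big(q(y,hD)v^{z'},v^z\big)\to\int q\,e^{\ii(z-z')\cdot\xi}\dd\nu_x^\chi,\qquad s^n\|q(y,hD)v^z\|^2\to\int|q|^2\dd\nu_x^\chi .
\end{equation}
The second limit follows from the first one by the calculus. In particular, $\|v^z\|=O(1)$.

By the Poisson summation formula, the left-hand side of \eqref{weights} equals
\[
s^n\sum_{\ell\in\Z^n}\big(e_\ell\,\phi\,v^{z'},v^z\big),\qquad e_\ell(y)=e^{2\pi\ii\ell\cdot y/(sh)} .
\]
By \eqref{vz}, the term $\ell=0$ has the required limit. The Fourier transform of $v^{z'}v^z$ is bounded and supported in $|\eta|\le C/h$. Hence the terms with $|\ell|$ larger than some constant add up to $O(h^\infty)$.

Fix $\ell\ne0$ and $\eps>0$. By the mutual singularity, there is a real $q\in C_0^\infty$ with
\[
\int(1-q)^2\dd\nu_x^\chi\le\eps^2,\qquad\int q_\ell^2\dd\nu_x^\chi\le\eps^2,\qquad q_\ell(y,\eta):=q(y,\eta+2\pi\ell/s).
\]
Since $q(y,hD)e_\ell=e_\ell\,q_\ell(y,hD)$, we have
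\[
\big(e_\ell\phi v^{z'},v^z\big)=\big(e_\ell\phi v^{z'},(1-q)(y,hD)v^z\big)+\big(e_\ell\phi\,q_\ell(y,hD)v^{z'},v^z\big)+O(h).
\]
By \eqref{vz}, this is at most $C\eps+o(1)$ in modulus. So each term with $\ell\ne0$ tends to zero.
\end{proof}

\begin{remark}\label{rem_G}\

(a) Let $\E X^{2+2/n}<\infty$, so that constant scales are ergodic. For one fixed ball $B$, \eqref{gauss} then holds as soon as almost every point of $B$ is non-resonant and diffuse. This follows from Theorem~\ref{thm_erg}, \eqref{ann} and dominated convergence.

(b) The diffuseness assumption cannot be dropped. If $T$ is a multiplication by a cutoff, $\chi$ is Schwartz and the noise is bounded, then $u_h$ is uniformly bounded. Its values cannot have a non-degenerate Gaussian limit.

(c) We proved that \eqref{W1} and \eqref{W2} are necessary for the data $f_h$. We do not claim that they are necessary for the reconstruction by each particular $T$.
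\end{remark}

\section{The Radon transform in parallel geometry}\label{sec_R}
Let $n=2$, $y=(\varphi,p)$, $\omega=(\cos\varphi,\sin\varphi)$ and $\Omega=(-\pi,\pi)\times(-R,R)$. Let $\chi$ be a real Schwartz function, or a real compactly supported one satisfying \eqref{chi} with $m=1/2$. The normalized noise in the filtered backprojection is
\[
u_h(x)=\frac{h^{1/2}}{4\pi}\int(|D_p|f_h)(\varphi,x\cdot\omega)\dd\varphi .
\]
We integrate over $\varphi\in\R$, which amounts to wrapping $f_h$ around the cylinder.

Insert real cutoffs $\zeta_1(x)$ and $\zeta_2(y)$, equal to one near $\overline{B(0,R)}$ and $\bar\Omega$, respectively. Near $\overline{B(0,R)}$, this changes $u_h$ by $O(h^\infty)|\f|$ uniformly, which is negligible by \eqref{max}. The resulting operator $T$ has the kernel
\[
\frac{\zeta_1(x)\zeta_2(y)}{8\pi^2}\int e^{\ii\lambda(x\cdot\omega-p)}|\lambda|\dd\lambda .
\]
It is of the type considered in section~\ref{sec_T}, with $m=1/2$ and
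\[
\kappa:\ (\varphi,\ x\cdot\omega,\ -\lambda\,x\cdot\omega^\perp,\ \lambda)\longmapsto(x,\lambda\omega),\qquad b=\zeta_1^2\zeta_2^2\,\frac{|\lambda|}{8\pi},
\]
where $\perp$ denotes the rotation by $\pi/2$. For $|x|<R$ and almost every $\xi$, formula \eqref{gamma} becomes
\begin{equation}\label{gammaR}
\gamma(x,\xi)=\frac{s^2|\xi|}{32\pi^3}\sum_\pm\sigma^2\Big(\arg(\pm\xi),\pm\frac{x\cdot\xi}{|\xi|}\Big)\big|\hat\chi(-s\,x\cdot\xi^\perp,\pm s|\xi|)\big|^2 .
\end{equation}
For constant $\sigma$, and where $\hat\chi=1$, this is the blue noise spectrum of \cite[section~5]{ST}.

We now check Definition~\ref{def_reg} for $0<|x|<R$. The manifold $\Lambda_x$ is parametrized by $(\varphi,\lambda)$, and $\nu_x$ is absolutely continuous in those coordinates. The condition $y=y_0$ fixes $\varphi$, and $y\in\partial\Omega$ forces $\varphi=\pm\pi$. Both sets are thus null. A point of $\Lambda_x$ and its translate by $2\pi\ell/s$ both lie in $\Lambda_x$ only if
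\[
\ell_1+\ell_2\,x\cdot\omega^\perp(\varphi)=0 .
\]
For $x\ne0$ and $\ell\ne0$, this happens on a discrete set of angles. Therefore $x$ is non-resonant and diffuse, whatever the support of $\hat\chi$ is. Theorem~\ref{thm_gauss} gives the following.

\begin{theorem}\label{thm_R}
Assume Hypothesis~\ref{hyp}, let $r_N$ be an ergodic scale, and let $\Sigma$ be a compact subset of $\{0<|x|<R\}$. Then almost surely, the filtered backprojection satisfies \eqref{gauss} for every local statistic, uniformly over all disks $B\subset\Sigma$ with radius in $[r_N,1]$. The field $G_x$ has the spectral density \eqref{gammaR}.
\end{theorem}

In particular, let $\sigma>0$ and $\hat\chi(0)\ne0$. Then $v(x)^2=\int\gamma(x,\xi)\dd\xi$ is positive and continuous on $\Sigma$. Approximating $\mathbf 1_{U(0)\le t}$ from above and from below by continuous statistics, we find the histogram of a single image. For every $t$, uniformly over the same disks,
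\[
\frac{|\{x\in B;\ u_h(x)\le t\}|}{|B|}-\frac1{|B|}\int_B\mathcal N\big(t/v(x)\big)\dd x\longrightarrow0,
\]
where $\mathcal N$ is the standard normal distribution function. Three moments of the noise suffice for disks of fixed size, and four moments for radius $h^{1/4}$. For sub-Gaussian noise, any scale with $r_N\gg h\sqrt{\log(1/h)}$ is allowed.

\end{document}
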